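\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\def\pf{\noindent{\it Proof.} }
\def\endpf{\hfill$\bullet$\medskip}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Lecture hall simplices and quadratic triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s$ be a finite sequence of positive integers. It is conjectured that the $s$-lecture hall simplex has a regular, flag and unimodular triangulation. We prove this, in every dimension, if no term of $s$ exceeds $5$, if no two consecutive terms exceed $4$, if no three consecutive terms exceed $2$, or if consecutive terms differ by at most $1$. We also show that the problem splits into two independent problems at every term equal to $2$.
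\end{abstract}

\section*{Introduction}

Let $s=(s_1,\ldots,s_n)$ be a sequence of positive integers. The {\it lecture hall simplex} of Savage and Schuster \cite{SS} is the lattice simplex
\[
P(s)=\Big\{x\in\br^n\ \Big|\ 0\le\frac{x_1}{s_1}\le\cdots\le\frac{x_n}{s_n}\le 1\Big\}.
\]
Its lattice points generalize the lecture hall partitions of \cite{BE}. They can also be viewed as Lakshmibai--Seshadri paths on a chain with bonds $s_1,\ldots,s_n$, and the corresponding toric varieties are the components of the semi-toric degenerations of Schubert varieties \cite{Ch,CCFL}.

A triangulation is called {\it quadratic} if it is regular, flag and unimodular. Such a triangulation yields an initial ideal of the toric ideal which is generated by squarefree monomials of degree two \cite[Chapter 8]{St}. Hibi, Olsen and Tsuchiya \cite[Conjecture 5.2]{HOT} conjectured that every $P(s)$ has a unimodular triangulation, and Caicedo, Juhnke and Poullot \cite{CJP} conjectured that it even has a quadratic one.

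Two consequences of these conjectures are known for all $s$. Br\"and\'en and Solus \cite{BS} proved the integer decomposition property. Chiriv\`\i, Costa Cesari, Fang and Littelmann \cite{CCFL} proved the Koszul property by means of standard monomials. Their Gr\"obner basis is quadratic, but its initial ideal is in general not squarefree.

The triangulations themselves have been constructed only for special sequences. In \cite{HOT} each term divides the next one, or the reversed sequence has this property. In \cite{BS} one has $0\le s_{i+1}-s_i\le1$ for all $i$. The most general construction is that of \cite{CJP}. There one moves outwards from a fixed position, and each new term is a positive multiple of the previous one, plus $0$ or $1$. Multiples of such sequences may then be concatenated, with a term $1$ between them. In none of these families does a string of terms greater than $1$ first rise and then fall.

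Our main result (Theorem~\ref{main}) allows any number of rises and falls. It implies that $P(s)$ has a quadratic triangulation under each of the following hypotheses:
\begin{enumerate}
\item no term of $s$ exceeds $5$;
\item no two consecutive terms both exceed $4$;
\item no three consecutive terms all exceed $2$;
\item $|s_{i+1}-s_i|\le1$ for all $i$.
\end{enumerate}
In the second case every other term is arbitrary, and in the third case two terms out of three are arbitrary. The cases can be combined within one sequence, because a term $2$ separates the problem just as a term $1$ does (Theorem~\ref{split}). We do not prove the conjectures for all sequences.

The first three cases are obtained by subdividing edges, with congruences to keep track of the lattice structure of the pieces. For the fourth we extend the one-point extensions of \cite{CJP}, which change the last term of a sequence, to a term in any position. In the last section we apply the theorem to Schubert varieties and show where the method stops.

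\section{Notation}\label{notation}

All triangulations have lattice points as vertices. We write $\Vol(\sigma)$ for the normalized volume of a lattice simplex with respect to the lattice in its affine hull. A triangulation is {\it unimodular} if its maximal simplices have volume $1$. It is {\it regular} if they are the domains of linearity of a convex function. It is {\it flag} if every clique, that is, every set of pairwise adjacent vertices, spans a simplex. We refer to \cite{HPPS} for general facts on these notions.

All three properties pass to the triangulation induced on a face of the polytope. If $F,F'$ are complementary faces of a simplex, then the join of regular flag triangulations of $F$ and $F'$ is a regular flag triangulation of the simplex. We will use the following standard fact throughout.

\begin{lem}\label{edge}
The stellar subdivision of a regular flag triangulation at an interior point $p$ of an edge $xy$ is regular and flag.
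\end{lem}

\pf For regularity, lower the value of the convex function at $p$ slightly. A clique without $p$ is an old clique which does not contain both $x$ and $y$, so it still spans a simplex. If a clique contains $p$, then its other vertices form an old clique together with $x$ and $y$. The given clique spans a face of one of the two halves of this old simplex.
\endpf

A lattice simplex with ordered vertices $v_0,\ldots,v_n$ is said to be {\it of type} $s$ if
\[
v_i-v_{i-1}=s_iw_i\qquad(1\le i\le n)
\]
for a basis $w_1,\ldots,w_n$ of the lattice parallel to its affine hull. We call $s_i$ the {\it bond} after $v_{i-1}$ and before $v_i$, and we set $s_0=s_{n+1}=1$. For $i<j$, the edge $v_iv_j$ has lattice length $\gcd(s_{i+1},\ldots,s_j)$. Reversing the order of the vertices reverses the type.

The simplex $P(s)$ is of type $s$, with $v_i=(0,\ldots,0,s_{i+1},\ldots,s_n)$. The affine map which matches the ordered vertices of two simplices of the same type is a lattice isomorphism. We call $s$ {\it good} if $P(s)$ has a quadratic triangulation. The empty sequence corresponds to a point and is good. Every string of consecutive terms of a good sequence is good, since it is the type of a face.

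Let $\sigma$ be of type $(B,g,B')$, where $B,B'$ are possibly empty sequences and $g=s_i$. Its {\it front face} $F=\conv(v_0,\ldots,v_{i-1})$ is of type $B$, and its {\it back face} $F'=\conv(v_i,\ldots,v_n)$ is of type $B'$. They are parallel to the spans of $w_1,\ldots,w_{i-1}$ and of $w_{i+1},\ldots,w_n$, and their $w_i$-coordinates differ by $g$. So for lattice simplices $\tau\subset F$ and $\tau'\subset F'$ of full dimension we have
\begin{equation}\label{joinvolume}
\Vol(\tau*\tau')=g\,\Vol(\tau)\Vol(\tau').
\end{equation}
For $g=1$ this gives the known fact (see \cite{CJP}) that $(B,1,B')$ is good whenever $B$ and $B'$ are good. In this case all lattice points of $\sigma$ lie in $F\cup F'$. Hence any triangulation of a face of $\sigma$ is the join of its restrictions to $F$ and to $F'$.

\section{Dyadic simplices}\label{dyadic}

For a lattice simplex $\sigma$, let $\delta(\sigma)$ be the number of its vertices minus the number of residue classes modulo $2$ which they represent. We call $\sigma$ {\it dyadic} if $\Vol(\sigma)\le 2^{\delta(\sigma)}$.

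\begin{lem}\label{bisect}
A regular flag triangulation whose maximal simplices are dyadic has a quadratic refinement. In particular, if $s$ is good, then so is $2s$.
\end{lem}

\pf Suppose that the ends of an edge are congruent modulo $2$. Its midpoint is a lattice point, and we subdivide there. If a maximal simplex $\sigma$ contains the edge, then each half $\sigma'$ satisfies $\Vol(\sigma')=\Vol(\sigma)/2$ and $\delta(\sigma')\ge\delta(\sigma)-1$. So the halves are dyadic, and by Lemma~\ref{edge} the hypothesis is preserved. There are only finitely many lattice points, so the process stops. At that stage every maximal simplex has $\delta=0$, and hence volume $1$.

For the last assertion, note that the double of a unimodular $n$-simplex has volume $2^n$ and $\delta=n$.
\endpf

\begin{thm}\label{split}
Let $g\in\{1,2\}$. The sequence $(B,g,B')$ is good if and only if $(B,g)$ and $(g,B')$ are good.
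\end{thm}

\pf By section~\ref{notation}, only the sufficiency for $g=2$ remains to be proved. Let $F,F'$ be the front and back faces of $P(B,2,B')$. Let $u'$ be the last vertex of $F$ and let $u$ be the first vertex of $F'$. Then $u\equiv u'\bmod 2$.

Fix a quadratic triangulation $T$ of the face $\conv(F,u)$, which is of type $(B,2)$. Central projection from $u$ maps the link of $u$ in $T$ onto a triangulation $K$ of $F$. It is flag, because a link in a flag complex is flag. To see that it is regular, take a convex function for $T$ which vanishes at $u$. Extend its germ at $u$ linearly along the rays from $u$. The result is convex, and its domains of linearity on $F$ are the maximal simplices of $K$.

The vertex $u$ has lattice distance $2$ from $F$. So a neighbour $y$ of $u$ either lies in $F$, or it lies halfway between $u$ and $F$. In the second case it projects to $2y-u$, which is a lattice point congruent to $u$ modulo $2$. In particular, the vertices of $K$ are lattice points.

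Let $\tau$ be a maximal simplex of $K$, and suppose that $k$ of its vertices come from neighbours of the second kind. The simplex $\conv(\tau,u)$ is obtained from a unimodular simplex by doubling $k$ edges at $u$. Hence $2\Vol(\tau)=2^k$. Thus $\tau$ has volume $2^{k-1}$ and at least $k$ vertices congruent to $u$.

In the same way, a quadratic triangulation of $\conv(u',F')$ gives a regular flag triangulation $K'$ of $F'$. Each maximal simplex $\tau'$ of $K'$ has, for some $k'$, volume $2^{k'-1}$ and at least $k'$ vertices congruent to $u'$. Since $u\equiv u'$, formula (\ref{joinvolume}) gives
\[
\Vol(\tau*\tau')=2^{k+k'-1}\le 2^{\delta(\tau*\tau')}.
\]
So Lemma~\ref{bisect} applies to the join $K*K'$.
\endpf

To treat two arbitrary terms between two terms equal to $2$, we need the following result of Bruns, Gubeladze and Trung.

\begin{thm}[\cite{BGT}]\label{polygon}
A lattice polygon with at least four lattice points on its boundary has a quadratic triangulation.
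\end{thm}

\begin{prop}\label{pairs}
The sequence $(2,b,c,2)$ is good for all $b,c\ge3$.
\end{prop}

\pf If $b$ and $c$ are even, then $(b/2,c/2)$ is good by Theorem~\ref{polygon}. Hence $(1,b/2,c/2,1)$ is good, and so is its double.

Suppose now that $b,c$ are not both even. Let $v_0,\ldots,v_4$ be the vertices of the simplex. We identify the face $Q=\conv(v_1,v_2,v_3)$ with the triangle with vertices $(0,0)$, $(b,0)$, $(b,c)$. We have $v_0\equiv v_1$ and $v_4\equiv v_3$ modulo $2$. For a lattice triangle $\tau\subset Q$, the simplex $\hat\tau=\conv(v_0,\tau,v_4)$ has volume $4\Vol(\tau)$. By Lemma~\ref{bisect}, it suffices to find a regular flag triangulation of $Q$ such that all the $\hat\tau$ are dyadic.

The classes of $v_1$ and $v_3$ modulo $2$ form a sublattice $\Lambda\subset\bz^2$ of index $2$. If $\tau$ is a unimodular triangle for $\Lambda$, then $\Vol(\hat\tau)=8$. The five vertices of $\hat\tau$ lie in two classes, so $\hat\tau$ is dyadic.

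If one of $b,c$ is even, then $Q$ is a lattice polygon for $\Lambda$ with at least four points of $\Lambda$ on its boundary. We conclude by applying Theorem~\ref{polygon} to the lattice $\Lambda$.

If $b$ and $c$ are odd, we apply the theorem to $\Lambda$ and the quadrilateral with vertices $(0,0)$, $(b-1,0)$, $(b,1)$, $(b,c)$. The rest of $Q$ is the triangle $\tau_0$ with vertices $(b-1,0)$, $(b,0)$, $(b,1)$. It is attached along a single edge, so the resulting triangulation of $Q$ is flag. It is also regular, as one sees by giving $(b,0)$ a large height. Finally, $\Vol(\hat\tau_0)=4$ and the vertices of $\hat\tau_0$ lie in three classes. So $\hat\tau_0$ is dyadic too.
\endpf

\section{Markings}\label{markings}

We now describe subdivisions of an edge for which all pieces are again lecture hall simplices.

\begin{defn}\rm
A {\it marking} for a triple $(a,b,c)$ of positive integers is a sequence of integers $0=t_0<\cdots<t_r=b$, labelled alternately $L$ and $R$, such that
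\[
a\mid t_j\ \hbox{ if $t_j$ has label $L$},\qquad c\mid b-t_j\ \hbox{ if $t_j$ has label $R$}.
\]
The first label may be either $L$ or $R$. The differences $t_j-t_{j-1}$ are called the {\it gaps}.
\end{defn}

A marking remains a marking if $a$ and $c$ are replaced by divisors.

\begin{lem}\label{cut}
Let $\sigma$ be of type $s$, and fix a marking for $(s_{i-1},s_i,s_{i+1})$. Subdivide $\sigma$ at the points $p_j=v_{i-1}+t_jw_i$. In the $j$-th piece, list $p_{j-1}$ and $p_j$ in the place of $v_{i-1},v_i$, with the point labelled $L$ first. Then the type of this piece is $s$, with $s_i$ replaced by $t_j-t_{j-1}$.
\end{lem}

\pf Let $p=v_{i-1}+tw_i$ and $q=v_{i-1}+t'w_i$ be the two points, with labels $L$ and $R$ respectively. Then $q-p=\pm(t_j-t_{j-1})w_i$, and
\[
p-v_{i-2}=s_{i-1}\Big(w_{i-1}+\frac{t}{s_{i-1}}w_i\Big),\qquad
v_{i+1}-q=s_{i+1}\Big(w_{i+1}+\frac{s_i-t'}{s_{i+1}}w_i\Big).
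\]
The first of these two formulas is omitted for $i=1$, and the second for $i=n$. Both fractions are integers, so the new vectors form again a lattice basis.
\endpf

The following proposition will be used for the fourth family. For a term at the end of the sequence, the construction is a one-point extension as in \cite{CJP}.

\begin{prop}\label{lower}
Let $s=(B,b,B')$, where $b=s_i$. Suppose that $\eps,\eps'\in\{0,1\}$ satisfy
\[
b\equiv\eps\bmod s_{i-1},\qquad b\equiv\eps'\bmod s_{i+1},\qquad m:=b-\eps-\eps'\ge1.
\]
If $(B,m,B')$ is good, then $s$ is good.
\end{prop}

\pf Label the numbers $0,\eps',b-\eps,b$ by $L,R,L,R$. Omit the first if $\eps'=0$, and omit the last if $\eps=0$. This is a marking. By Lemma~\ref{cut}, it divides $P(s)$ into a middle piece $\sigma$ of type $(B,m,B')$ and at most two outer pieces of type $(B,1,B')$. Two outer pieces meet only inside $\sigma$.

Choose a quadratic triangulation of $\sigma$ and a convex function which induces it. Let $\sigma'$ be an outer piece. Its front and back faces have the same types as those of $\sigma$. We transport the triangulation and the function from these two faces of $\sigma$ to the two faces of $\sigma'$, and we take the join. By (\ref{joinvolume}), this gives a quadratic triangulation of $\sigma'$, together with a convex function.

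Every common vertex of $\sigma$ and $\sigma'$ has the same position in both orderings. So the transport maps fix the intersections of the facet $\sigma\cap\sigma'$ with the front and back faces. By the last remark in section~\ref{notation}, any triangulation of this facet is the join of its restrictions to these two intersections. Hence the two triangulations agree on the facet, and so do the two functions.

We obtain a unimodular triangulation of $P(s)$, and a continuous function $\psi$ which induces it on each piece. Let $\psi_0$ be a convex function whose domains of linearity are the pieces. For small $\eta>0$, the function $\psi_0+\eta\psi$ shows that the triangulation is regular.

If a clique contains a vertex of $\sigma'\setminus\sigma$ for an outer piece $\sigma'$, then it lies in $\sigma'$. Otherwise it lies in $\sigma$. The pieces are convex, so in both cases it is a clique of the triangulation of one piece, and it spans a simplex.
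\endpf

\begin{cor}\label{steps}
If consecutive terms of a nonempty sequence $B$ differ by at most $1$, then $(2,B,2)$ is good.
\end{cor}

\pf We use induction on the sum of the terms of $B$. Let $b$ be the largest term. If $b\le2$, then the claim follows by joining doubled unimodular simplices. So let $b\ge3$.

Suppose first that $B$ is constant and $b$ is even. By induction $(2,B/2,2)$ is good. Hence $B/2$ and $(1,B/2,1)$ are good, and Lemma~\ref{bisect} applies.

In the remaining cases we choose an occurrence of $b$ as follows. If $B$ is not constant, take one which is adjacent in $B$ to a term $b-1$. If $B$ is constant and $b$ is odd, take the first one. Its two neighbours in $(2,B,2)$ belong to $\{2,b-1,b\}$. So the remainders $\eps,\eps'$ of $b$ modulo these neighbours belong to $\{0,1\}$, and by our choice they are not both zero.

Replace this occurrence of $b$ by $m=b-\eps-\eps'\in\{b-2,b-1\}$. If one of its neighbours equals $b$, then $m=b-1$. So consecutive terms of the new $B$ still differ by at most $1$. We conclude by induction and Proposition~\ref{lower}.
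\endpf

\section{Ordered triangulations}\label{ordered}

If Lemma~\ref{cut} is applied again to the individual pieces, the subdivisions need not agree on common faces. To avoid this, we cut an edge simultaneously in all simplices which contain it.

An {\it ordered triangulation} is a regular flag triangulation of $P(s)$ with a total order on its vertices, such that every maximal simplex, with the induced order, is of some type. The bonds of these simplices are called the bonds of the triangulation. For a vertex $x$, let $\al(x)$ be the least common multiple of the bonds before $x$ in all maximal simplices containing $x$. Define $\om(x)$ in the same way, using the bonds after $x$.

Let $x<y$ be the ends of an edge of lattice length $b$. Assume that they are consecutive in every maximal simplex which contains both. Let $a$ be a multiple of $\al(x)$, let $c$ be a multiple of $\om(y)$, and fix a marking for $(a,b,c)$ with at least two gaps. To {\it cut} the edge means to subdivide it at the marked points, where $0$ corresponds to $x$. We insert the new $L$-points into the order immediately before $x$, and the new $R$-points immediately after $y$.

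Of two adjacent marked points at least one is new, so the one labelled $L$ precedes the one labelled $R$. By Lemmas~\ref{edge} and~\ref{cut}, a cut therefore produces an ordered triangulation. The values of $\al$ and $\om$ do not change at vertices outside the edge. In the new maximal simplices, the bonds at a marked point are as follows:
\begin{equation}\label{rule}
\begin{array}{c|c|c}
\hbox{label}&\hbox{bond before the point}&\hbox{bond after the point}\\ \hline
L&\hbox{a divisor of }a&\hbox{an adjacent gap}\\
R&\hbox{an adjacent gap}&\hbox{a divisor of }c
\end{array}
\end{equation}
At $x$ and $y$, the maximal simplices which do not contain the edge contribute the same bonds as before.

\begin{prop}\label{small}
Suppose that every term of $s$ greater than $5$ is adjacent only to terms at most $4$. Then $s$ is good.
\end{prop}

\pf We start with the simplex itself and cut edges until all bonds are $1$. Every cut adds a lattice point to the set of vertices, so any sequence of cuts is finite.

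\smallskip\noindent
{\it Step 1: bonds greater than $5$.} The edges $v_{i-1}v_i$ with $b=s_i\ge6$ are pairwise disjoint. We cut them one after another. Until it is cut, such an edge belongs to every maximal simplex, and its neighbouring bonds are $s_{i-1}$ and $s_{i+1}$. Choose a multiple $a\in\{3,4\}$ of $s_{i-1}$ and a multiple $c\in\{3,4\}$ of $s_{i+1}$. We mark the following integers in $[0,b]$.
\begin{itemize}
\item If $a=c$ and $a\mid b$, mark all multiples of $a$, with alternating labels. All gaps are equal to $a$.
\item If $a=c$ and $a\nmid b$, label the multiples of $a$ by $L$, and label the numbers congruent to $b$ modulo $a$ by $R$. Two adjacent gaps have sum $a$.
\item If $(a,c)=(4,3)$, label the multiples of $4$ by $L$. Label by $R$ those of the remaining numbers which are congruent to $b$ modulo $3$. The three integers between consecutive multiples of $4$ represent each class modulo $3$ once, so the labels alternate. All gaps are at most $3$, and two adjacent gaps have sum $3$, $4$ or $6$.
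\item If $(a,c)=(3,4)$, reflect the previous marking by $t\mapsto b-t$ and exchange the labels.
\end{itemize}
Up to order, two adjacent gaps always form one of the pairs $(1,2)$, $(1,3)$, $(2,2)$, $(3,3)$, $(4,4)$. By (\ref{rule}), we get $\al,\om\le4$ at all marked points, including the ends of the edge. At all other vertices we have $\al,\om\le5$.

So after Step 1 all bonds are at most $5$, and every vertex satisfies one of the following conditions:
\begin{equation}\label{invariant}
\begin{array}{ll}
\hbox{(i)}&\al\le4,\quad \om\in\{1,2,3,4,5,10\};\\
\hbox{(ii)}&\al\in\{5,10\},\quad \om\le5;\\
\hbox{(iii)}&\al\mid3,\quad \om\mid6.
\end{array}
\end{equation}

\noindent
{\it The choice of the remaining cuts.} Let $b\ge2$ be the largest bond. Consider the pairs $x<y$ which are consecutive, with bond $b$, in some maximal simplex. Take the lexicographically smallest such pair. Then no bond before $x$ is equal to $b$.

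Moreover, $x$ and $y$ are consecutive in every maximal simplex containing both. Indeed, the bonds between them have greatest common divisor $b$, so they are all equal to $b$. If there were more than one, this would contradict the minimality of $y$.

In each step below we choose a multiple $a$ of $\al(x)$ and a multiple $c$ of $\om(y)$ with $a<b$ and $c\le b<a+c$. We then cut $xy$ with the following marking:
\begin{equation}\label{standard}
\begin{array}{c|l|l|l}
&\hbox{points}&\hbox{labels}&\hbox{gaps}\\ \hline
c<b&0,\ b-c,\ a,\ b&L,R,L,R&b-c,\ a+c-b,\ b-a\\
c=b&0,\ a,\ b&R,L,R&a,\ b-a
\end{array}
\end{equation}
By (\ref{rule}), after the cut we still have $\al(x)\mid a$ and $\om(y)\mid c$. In the new simplices, the bond after $x$ is $b-c$ or a divisor of $b$, and the bond before $y$ is $b-a$.

\smallskip\noindent
{\it Step 2: $b=5$.} We show that (\ref{invariant}) is preserved. The vertex $x$ satisfies (i) with $\om(x)\mid10$, and $y$ satisfies (ii). So we can choose $a\in\{3,4\}$ and $c\in\{3,4,5\}$. The gaps are
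\[
\begin{array}{c|ccc}
&c=3&c=4&c=5\\ \hline
a=3&(2,1,2)&(1,2,2)&(3,2)\\
a=4&(2,2,1)&(1,3,1)&(4,1).
\end{array}
\]
Since $b-c\le2$ and $b-a\le2$, the numbers $\om(x)$ and $\al(y)$ still divide $10$. So $x$ and $y$ satisfy (\ref{invariant}). For $(a,c)=(3,5)$ the new vertex satisfies (iii). In the other five cases, every new vertex has $\al,\om\le4$. We repeat the step until no bond $5$ is left.

\smallskip\noindent
{\it Step 3: $b=4$.} Now every vertex has $\al,\om\le4$ or satisfies (iii). Hence $\om(x)=\al(y)=4$, $\al(x)\le3$ and $\om(y)\le4$. Choose $a\in\{2,3\}$ and $c\in\{3,4\}$. The gaps are
\[
\begin{array}{c|cc}
&c=3&c=4\\ \hline
a=2&(1,1,2)&(2,2)\\
a=3&(1,2,1)&(3,1).
\end{array}
\]
The numbers $\om(x)$ and $\al(y)$ still divide $4$, and every new vertex has $\al,\om\le4$. So (\ref{invariant}) is preserved, and we repeat the step until no bond $4$ is left.

\smallskip\noindent
{\it Step 4: $b=3$.} At this stage (\ref{invariant}) implies $\al\le3$ at every vertex. Before going on, we reverse the total order once. This exchanges $\al$ and $\om$, so now $\om\le3$ at every vertex. We show that the next cuts preserve this condition.

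Choose $x,y$ for the new order. No bond before $x$ equals $3$, so we can take $a=2$. Since $\om(y)\le3$, we can take $c\in\{2,3\}$. The gaps are $(1,1,1)$ or $(2,1)$. We had $\om(x)=3$, and the new bonds after $x$ divide $3$. We still have $\om(y)\mid c$, and every new vertex has $\om\le2$. We repeat these cuts until no bond $3$ is left.

\smallskip\noindent
{\it Step 5: $b=2$.} Here $\al(x)=1$ and $\om(y)\mid2$, so we take $a=1$ and $c=2$. We repeat the step until all bonds are $1$. The resulting ordered triangulation is unimodular, and hence quadratic.
\endpf

\section{Quadratic triangulations of lecture hall simplices}\label{mainsection}

By a {\it run} of $s$ we mean a maximal string of consecutive terms which are all at least $3$.

\begin{thm}\label{main}
Suppose that each run of $s$ satisfies at least one of the following conditions:
\begin{itemize}
\item[{\rm (a)}] it has at most two terms;
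\item[{\rm (b)}] each of its terms greater than $5$ is adjacent only to terms at most $4$;
\item[{\rm (c)}] its consecutive terms differ by at most $1$.
\end{itemize}
Then $P(s)$ has a regular, flag and unimodular triangulation.
\end{thm}

\pf Let $B$ be a run or the empty sequence. We claim that $(2,B,2)$ is good. If $B$ has at most one term or satisfies (b), this is Proposition~\ref{small}. If $B$ has two terms, it is Proposition~\ref{pairs}. If $B$ satisfies (c), it is Corollary~\ref{steps}.

An end term of a good sequence can be deleted, and a term $1$ can be appended at either end. So $(g,B,g')$ is good for all $g,g'\in\{1,2\}$. The sequence $(2,s,2)$ consists of such strings, and consecutive strings overlap in one term equal to $1$ or $2$. By Theorem~\ref{split} it is good, and hence so is $s$.
\endpf

The first two hypotheses listed in the introduction imply (b) for every run. The third implies (a), and the fourth implies (c).

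\section{Examples}\label{examples}

\begin{exam}\rm
The sequence
\[
(7,100,\,2,\,9,8,9,10,9,\,2,\,3,50,4,5,5,3)
\]
is good. Its three runs satisfy (a), (c) and (b) respectively.
\end{exam}

\begin{exam}\rm
Let $G$ be a simple algebraic group, let $\varpi$ be a fundamental weight, and let $X\subset{\mathbb P}(V(\varpi))$ be a Schubert variety. The components of its semi-toric degeneration \cite{Ch} correspond to the maximal chains in a Bruhat interval. Each of them is the toric variety of a simplex $P(s)$, where $s$ is the sequence of bonds along the chain \cite{CCFL}.

The bonds have the form $\langle\varpi,\beta^\vee\rangle$ for positive roots $\beta$. They are therefore at most $5$, unless $G$ is of type ${\tt E}_8$ and $\varpi$ belongs to the branch node. Apart from this one weight, Theorem~\ref{main} shows that the toric ideal of every component has a squarefree quadratic initial ideal. We do not claim that the triangulations for different chains are compatible.
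\end{exam}

\begin{exam}\rm
The sequence $(3,4,6,5)$ shows why the bound $5$ appears in Proposition~\ref{small}. The only marking for $(4,6,5)$ with more than one gap is $0,1,4,6$, with labels $L,R,L,R$. After this cut, the new $L$-point $p$ has $\al(p)=4$ and $\om(p)=6$. To cut the edge of length $4$ which ends at $p$, we would need a marking for $(3,4,6)$ with more than one gap, and there is none. So the argument of section~\ref{ordered} does not apply to this sequence.
\end{exam}

\end{document}
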